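\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{palatino}

\newcommand{\dic}{\vec{\chi}}
\newcommand{\age}{\operatorname{age}}
\newcommand{\KL}{\operatorname{KL}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}

\title{$2$-dicolourable digraphs are hard to dicolour\\ with $2^{(\log n)^{\Omega(1)}}$ colours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that, for some $\gamma>0$, it is quasi-NP-hard to dicolour a $2$-dicolourable oriented graph on $n$ vertices with $2^{(\log n)^\gamma}$ colours, and even to find an acyclic set of $n/2^{(\log n)^\gamma}$ vertices in it. For a constant number of colours the reduction runs in polynomial time, which settles a question of Chalermsook, Gahlawat, Klingelhoefer, Newman and Tang.
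\end{abstract}

\section{Introduction}

All digraphs are finite and logarithms are in base $2$. An \emph{oriented graph} is a digraph with no directed cycle of length $1$ or $2$. A set of vertices of a digraph $D$ is \emph{acyclic} if the subdigraph it induces has no directed cycle. Following Neumann-Lara~\cite{N82}, we say that $D$ is \emph{$k$-dicolourable} if its vertices can be coloured with $k$ colours so that all colour classes are acyclic, and we write $\dic(D)$ for the least such $k$.

A central problem in approximation is to determine how many colours an efficient algorithm needs when its input is promised to have a colouring with very few. For $3$-colourable graphs, NP-hardness for every constant number of colours was announced only recently~\cite{O26}. Much larger bounds are known for hypergraphs: Khot and Saket~\cite{KS17} proved that it is quasi-NP-hard to colour $2$-colourable $12$-uniform hypergraphs with $2^{(\log n)^{\Omega(1)}}$ colours. Here a task is \emph{quasi-NP-hard} if a polynomial-time algorithm for it would imply $\mathrm{NP}\subseteq \mathrm{DTIME}(2^{(\log N)^{O(1)}})$.

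For digraphs the first nontrivial promise is $\dic(D)\le 2$, a property which is NP-complete to decide~\cite{BFJKM04}. Chalermsook, Gahlawat, Klingelhoefer, Newman and Tang~\cite{CGKNT26} gave a polynomial-time algorithm that dicolours such digraphs with $2\sqrt n$ colours. The best lower bound they report, due to Klingelhoefer and Newman~\cite{KN24}, is that finding a $3$-dicolouring is NP-hard. They ask (Question~2) for the complexity of finding a $k$-dicolouring when $k>3$ is a constant. In a related direction, Svensson~\cite{S13} (see also~\cite{GL16}) derived from the Unique Games Conjecture that, for fixed $\varepsilon>0$, it is hard to find an acyclic set of $\varepsilon n$ vertices when there is one of $(1-\varepsilon)n$ vertices. That promise says nothing about the remaining vertices, so it does not bound $\dic(D)$.

We answer their question, and show that hardness persists far beyond any constant or polylogarithmic number of colours. Everything follows from one reduction.

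\begin{theorem}\label{thm:main}
There is a constant $C$ such that, given an integer $\Delta\ge2$ and a $3$-SAT formula $\varphi$ of size $N\ge2$, one can construct in time $N^{\Delta^C}$ an oriented graph $D$, with no directed cycle of length at most $\Delta$, such that:
\begin{itemize}
\item if $\varphi$ is satisfiable, then $\dic(D)\le2$;
\item otherwise, every acyclic set of $D$ has fewer than $2^{-\Delta}|V(D)|$ vertices, and so $\dic(D)>2^\Delta$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:main}
Consider the task of finding a $k$-dicolouring, or merely an acyclic set of at least $n/k$ vertices, in a $2$-dicolourable oriented graph on $n$ vertices.
\begin{enumerate}[(i)]
\item For some $\gamma>0$, the task is quasi-NP-hard for $k=2^{(\log n)^\gamma}$.
\item The task is NP-hard for every constant $k\ge2$.
\end{enumerate}
\end{corollary}

Indeed, as soon as $k\le 2^\Delta$, we can decide whether $\varphi$ is satisfiable by running an algorithm for the task on $D$ and checking its output. For~(ii), take $\Delta$ constant. For~(i), take $\Delta=\lceil\log N\rceil$ and $\gamma=1/(C+1)$. The construction then takes quasi-polynomial time, and $\log n\le\Delta^{C+1}$ gives $(\log n)^\gamma\le\Delta$.

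\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We reduce from Label Cover. An instance consists of a bipartite multigraph with edge set $E$ and no isolated vertex, an alphabet $\Sigma=\{0,\dots,R-1\}$, and a map $\pi_e:\Sigma\to\Sigma$ for each $e\in E$. We write $u(e)$ and $v(e)$ for the left and right ends of $e$. A \emph{labelling} $\lambda$ assigns an element of $\Sigma$ to each vertex, and it \emph{satisfies} $e$ if $\pi_e(\lambda(u(e)))=\lambda(v(e))$. The only hardness result we use is the standard combination of the PCP theorem with parallel repetition.

\begin{theorem}[\cite{ALMSS98,AS98,R98}]\label{thm:lc}
There is a constant $K$ such that, given an integer $s\ge2$ and a $3$-SAT formula $\varphi$ of size $N\ge2$, one can construct in time $N^{K\log s}$ a Label Cover instance with $s\le R\le s^K$ such that:
\begin{itemize}
\item if $\varphi$ is satisfiable, then some labelling satisfies all the edges;
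\item otherwise, every labelling satisfies less than a fraction $1/s$ of the edges.
\end{itemize}
\end{theorem}

(To get a common alphabet of size at least $s$, duplicate labels on the left and add unused labels on the right.)

Let us first describe the idea. Consider triples $(e,t,x)$, where $e$ is an edge, $t$ is a time on a cyclic clock, and $x\in\{0,1\}^\Sigma$. As in the long code~\cite{BGS98}, a labelling $\lambda$ gives this triple the colour $x(\lambda(u(e)))$. Arcs make the clock advance. Each label $a$ has its own time on the clock, and $x(a)$ must change when this time is reached. Hence, if $\lambda$ satisfies all the edges, a full turn of the clock cannot be monochromatic.

This is not enough, because large acyclic sets exist whatever the instance: one can simply delete all the triples with a given time. So we use many clocks, compare them lexicographically, and add their colours modulo $2$. A set of density $2^{-\Delta}$ carries only $\Delta$ bits of information, so it says almost nothing about one of the clocks. For that clock, it can prevent $x(a)$ from changing for only $O(\Delta)$ labels $a$, and from these labels we will read a good labelling. All the parameters are thus polynomial in $\Delta$ rather than in $2^\Delta$, and this is where the large gap comes from. Many scales were used before to defeat orderings in work on the maximum acyclic subgraph problem~\cite{CMM07,GMR08}, and selecting a coordinate by the chain rule comes from the proof of the parallel repetition theorem~\cite{R98}.

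\paragraph{The clock.}
Fix a Label Cover instance with $R\ge2$. For $b\in\Sigma$, the \emph{block} $b$ is the set of integers
\[
T_b=\{4Rb,\ 4Rb+1,\ \dots,\ 4Rb+2R-1\}.
\]
The set of \emph{times} is $T=T_0\cup\dots\cup T_{R-1}$, so $|T|=2R^2$. Indices of blocks are taken modulo $R$. For $e\in E$, $a\in\Sigma$ and $t\in T$, set
\[
\tau_e(a)=4R\,\pi_e(a)+2a+1
\qquad\text{and}\qquad
\age_e(t,a)=\bigl(t-\tau_e(a)\bigr)\bmod 4R^2,
\]
where the residue is taken in $\{0,\dots,4R^2-1\}$. Note that $\tau_e(a)$ is an odd element of the block $\pi_e(a)$.

\begin{remark}\label{rem:age}
Let $e,e'\in E$ and $a,a'\in\Sigma$.
\begin{enumerate}[(a)]
\item If $t,t+1\in T$ and $t+1\ne\tau_e(a)$, then $\age_e(t,a)<\age_e(t+1,a)$.
\item If $t=\max T_b$, $t'=\min T_{b+1}$ and $\pi_e(a)=\pi_{e'}(a')$, then $\age_e(t,a)<\age_{e'}(t',a')$.
\end{enumerate}
\end{remark}

\begin{proof}
In~(a) the new age is not $0$, so it is the old age plus one. For~(b), let $q=(b-\pi_e(a))\bmod R$. Then
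\[
\age_e(t,a)=4Rq+2R-2-2a\ <\ 4Rq+2R\ <\ 4Rq+4R-1-2a'=\age_{e'}(t',a').\qedhere
\]
\end{proof}

\paragraph{The digraph.}
Let $m=2000R^2\Delta$. The vertex set of $D$ is $\bigl(E\times T\times\{0,1\}^\Sigma\bigr)^m$. Let $p=(e_i,t_i,x_i)_{i\le m}$ and $p'=(e'_i,t'_i,x'_i)_{i\le m}$ be two vertices and let $j\le m$. We put an arc of \emph{index} $j$ from $p$ to $p'$ if
\[
(e_i,t_i)=(e'_i,t'_i)\quad\text{for every } i<j
\]
and one of the following holds.
\begin{itemize}
\item \emph{Tick.} We have $t'_j=t_j+1$ and $e'_j=e_j$. We have $u(e'_i)=u(e_i)$ for every $i$, and $x'_i=x_i$ for every $i\ne j$. Finally, if $t'_j=\tau_{e_j}(a)$ for some $a\in\Sigma$, then $x'_j(a)\ne x_j(a)$.
\item \emph{Jump.} We have $t_j=\max T_b$ and $t'_j=\min T_{b+1}$ for some $b$, and $v(e'_j)=v(e_j)$.
\end{itemize}

\begin{lemma}\label{lem:complete}
Every directed cycle of $D$ has length at least $2R^2$. If some labelling satisfies all the edges, then $\dic(D)\le2$.
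\end{lemma}

\begin{proof}
Consider a directed cycle and let $j$ be the least index of its arcs. An arc of larger index leaves $t_j$ unchanged, and an arc of index $j$ replaces $t_j$ by its successor in the cyclic order of $T$. So the cycle has at least $|T|=2R^2$ arcs of index $j$.

Now let $\lambda$ satisfy all the edges. For a vertex $p=(e_i,t_i,x_i)_{i\le m}$, write $a_i=\lambda(u(e_i))$, and define its colour and its height by
\[
c(p)=\sum_{i=1}^m x_i(a_i)\bmod 2,
\qquad
h(p)=\bigl(\age_{e_1}(t_1,a_1),\dots,\age_{e_m}(t_m,a_m)\bigr).
\]
We show that the height increases strictly, in lexicographic order, along every monochromatic arc. Both colour classes are then acyclic.

Let $pp'$ be an arc of index $j$ with $c(p)=c(p')$, and write $a'_i=\lambda(u(e'_i))$. The first $j-1$ entries of $h(p)$ and $h(p')$ agree, so it suffices to show that the $j$th entry increases. If the arc is a jump, then $\pi_{e_j}(a_j)=\lambda(v(e_j))=\pi_{e'_j}(a'_j)$, and Remark~\ref{rem:age}(b) applies. If it is a tick, then $a'_i=a_i$ for every $i$ and $x'_i=x_i$ for every $i\ne j$. So $c(p)=c(p')$ gives $x'_j(a_j)=x_j(a_j)$. By the definition of a tick, $t'_j\ne\tau_{e_j}(a_j)$, and Remark~\ref{rem:age}(a) applies.
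\end{proof}

It remains to turn a large acyclic set into a good labelling. We first describe a configuration that contains a directed cycle (Lemma~\ref{lem:cycle}). We then show that a large set can avoid it only if the instance has a good labelling (Lemma~\ref{lem:sound}).

Fix $j\le m$. The \emph{prefix} of a vertex $(e_i,t_i,x_i)_{i\le m}$ is the sequence $(e_i,t_i)_{i<j}$. Its \emph{context} consists of its prefix, all the left ends $u(e_1),\dots,u(e_m)$, and the functions $x_i$ with $i\ne j$. It is important that the context records only the left end of $e_j$. Let $A\subseteq V(D)$, let $z$ be a context, and let $e\in E$ and $F\subseteq\Sigma$. We say that $A$ \emph{realises} $(z,e,F)$ if, for every $t\in T$:
\begin{itemize}
\item some vertex of $A$ has context $z$ and $(e_j,t_j)=(e,t)$;
\item for every $a\in\Sigma\setminus F$, both values of $x_j(a)$ occur among these vertices.
\end{itemize}

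\begin{lemma}\label{lem:cycle}
Assume that $A$ realises $(z,e,F)$ and $(z',e',F')$, that $z$ and $z'$ have the same prefix, and that $v(e)=v(e')$. If $A$ is acyclic, then $\pi_e(F)\cap\pi_{e'}(F')\ne\emptyset$.
\end{lemma}

\begin{proof}
Assume that $\pi_e(F)$ and $\pi_{e'}(F')$ are disjoint. For every $t\in T$ we choose a vertex $p_t\in A$ with $t_j=t$, one block at a time.

Let $b\in\Sigma$, and suppose first that $b\notin\pi_e(F)$. All the vertices $p_t$ with $t\in T_b$ are chosen with context $z$ and with $e_j=e$. Every label $a$ with $\pi_e(a)=b$ lies outside $F$. So for each such $a$ we can choose $p_{\tau_e(a)-1}$ with $x_j(a)=0$ and $p_{\tau_e(a)}$ with $x_j(a)=1$. These pairs of times lie in $T_b$ and are disjoint for distinct labels. The choice at the other times of $T_b$ is arbitrary. By construction, there is a tick from $p_t$ to $p_{t+1}$ whenever $t,t+1\in T_b$. If $b\in\pi_e(F)$, then $b\notin\pi_{e'}(F')$, and we do the same with $(z',e',F')$.

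All the chosen vertices have the same prefix and the same right end $v(e_j)$. So for every $b$ there is a jump from $p_{\max T_b}$ to $p_{\min T_{b+1}}$. The vertices $p_t$ thus form a directed cycle in $A$.
\end{proof}

We need some standard facts on the relative entropy $\KL(\mu\|\nu)=\sum_y\mu(y)\log\frac{\mu(y)}{\nu(y)}$ (see~\cite{CT06}). Let $P$ and $Q$ be distributions on a finite set, with $Q$ of full support. For functions $Y$ and $W$ on this set, let $d(Y\mid W)$ be the average of $\KL(P_{Y\mid W=w}\|Q_{Y\mid W=w})$, where $w$ is drawn from the law of $W$ under $P$. This quantity is nonnegative, and the chain rule gives
\begin{equation}\label{eq:chain}
\sum_{i=1}^r d(Y_i\mid W,Y_1,\dots,Y_{i-1})\le\KL(P\|Q)
\end{equation}
for all functions $W,Y_1,\dots,Y_r$. By Pinsker's inequality, the total variation distance between $\mu$ and $\nu$ is at most $\sqrt{\KL(\mu\|\nu)}$. Finally, if $\mu$ vanishes on a set of $\nu$-measure $\rho$, then Jensen's inequality gives
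\begin{equation}\label{eq:missing}
\KL(\mu\|\nu)\ge-\log(1-\rho)\ge\rho.
\end{equation}

\begin{lemma}\label{lem:sound}
If $D$ has an acyclic set $A$ with $|A|\ge2^{-\Delta}|V(D)|$, then some labelling satisfies at least a fraction $1/(7200\Delta^2)$ of the edges.
\end{lemma}

\begin{proof}
Let $P$ and $Q$ be the uniform distributions on $A$ and on $V(D)$, so that $\KL(P\|Q)\le\Delta$. For a vertex $(e_i,t_i,x_i)_{i\le m}$, write $Y_i=(e_i,t_i)$ and $W=(u(e_i),x_i)_{i\le m}$, and let $Y_{<i}=(Y_1,\dots,Y_{i-1})$. Apply~\eqref{eq:chain} once with $W$ and once with a constant in its place. By averaging, there is an index $j$ such that
\begin{equation}\label{eq:index}
d(Y_j\mid W,Y_{<j})+d(Y_j\mid Y_{<j})\le\eta,
\qquad\text{where }\eta=\frac{2\Delta}{m}=\frac1{1000R^2}.
\end{equation}
Prefixes and contexts now refer to this index $j$. Let $Z$ be the context of a vertex. The pair $(Z,x_j)$ carries exactly the same information as $(W,Y_{<j})$.

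\medskip
\noindent\emph{Frozen labels.}
Let $z$ be a context occurring in $A$. A label $a$ is \emph{frozen} for $z$ if one of the two values of $x_j(a)$ has probability less than $1/4$ under $P(\,\cdot\mid Z=z)$. Let $F(z)$ be the set of frozen labels. For $a\in F(z)$, the bit $x_j(a)$ has entropy less than $5/6$ under this distribution. Under $Q$, the function $x_j$ is uniform and independent of $Z$. So subadditivity of the entropy $H$ gives
\[
\KL(P_{x_j\mid Z=z}\|Q_{x_j\mid Z=z})=R-H(P_{x_j\mid Z=z})\ge|F(z)|/6.
\]
By~\eqref{eq:chain} we have $d(x_j\mid Z)\le\Delta$, and hence
\begin{equation}\label{eq:frozen}
\mathbb E_P|F(Z)|\le6\Delta.
\end{equation}
Call a pair $(z,e)$ \emph{good} if $|F(z)|\le60\Delta$ and $A$ realises $(z,e,F(z))$.

\medskip
\noindent\emph{First experiment.}
Draw a context $z$ according to $P$. Let $u$ be the $j$th left end recorded in $z$, and draw $e$ uniformly among the edges with left end $u$. We claim that
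\begin{equation}\label{eq:first}
\Pr[(z,e)\text{ is not good}]\le\frac1{10}+8R^2\eta.
\end{equation}
By~\eqref{eq:frozen} and Markov's inequality, $|F(z)|>60\Delta$ has probability at most $1/10$. For the other condition, extend the experiment as follows. Given $z$, and independently of $e$ and of each other, draw $x$ from $P_{x_j\mid Z=z}$ and draw $t$ uniformly from $T$. Say that $(z,x,e,t)$ is \emph{missing} if no vertex of $A$ has context $z$ and $j$th coordinate $(e,t,x)$.

The pair $(z,x)$ has the law of $(Z,x_j)$ under $P$. Given this pair, $(e,t)$ has the conditional law of $Y_j$ under $Q$, while the conditional law of $Y_j$ under $P$ vanishes on the missing values. So by~\eqref{eq:missing} and~\eqref{eq:index},
\[
\Pr[(z,x,e,t)\text{ is missing}]\le d(Y_j\mid Z,x_j)\le\eta.
\]
Now assume that $A$ does not realise $(z,e,F(z))$. Then there is a time $t_0$ such that $(z,x,e,t_0)$ is missing, either for every $x$, or for every $x$ taking some fixed value at some fixed label outside $F(z)$. In both cases, given $(z,e)$, the quadruple is missing with probability at least $1/(4|T|)=1/(8R^2)$. Hence $A$ fails to realise $(z,e,F(z))$ with probability at most $8R^2\eta$, which proves~\eqref{eq:first}.

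\medskip
\noindent\emph{Second experiment.}
For a prefix $\omega$ and a left vertex $u$, let $P_{\omega,u}$ be the law of $Z$ under $P$ given that $Y_{<j}=\omega$ and $u(e_j)=u$. If this event has probability $0$, let $P_{\omega,u}$ be concentrated on a dummy symbol, which has no frozen label and belongs to no good pair. Draw a prefix $\omega$ according to $P$, draw $e$ uniformly from $E$ independently of $\omega$, and then draw $z$ from $P_{\omega,u(e)}$.

Both experiments obtain $(z,e)$ from a prefix $\omega$ and a left vertex $u$ by the same rule: $z$ has law $P_{\omega,u}$ and, independently, $e$ is uniform among the edges with left end $u$. They differ only in the law of $(\omega,u)$. Under $Q$, the variable $Y_j$ is uniform on $E\times T$ and independent of $Y_{<j}$. So by~\eqref{eq:index} and Pinsker's inequality, the two laws of $(\omega,u)$ are at total variation distance at most $\sqrt\eta$. In the second experiment we therefore have
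\begin{equation}\label{eq:second}
\Pr[(z,e)\text{ is not good}]\le\frac1{10}+8R^2\eta+\sqrt\eta<\frac14.
\end{equation}

\medskip
\noindent\emph{The labelling.}
Draw a prefix $\omega$ according to $P$. Given $\omega$, make the following choices independently for all the vertices of the instance.
\begin{itemize}
\item For a left vertex $u$, draw $z_u$ from $P_{\omega,u}$, and let $\lambda(u)$ be a uniform element of $F(z_u)$.
\item For a right vertex $v$, draw a uniform edge $f_v$ with right end $v$, and draw $z_v$ from $P_{\omega,u(f_v)}$. Let $\lambda(v)$ be the image under $\pi_{f_v}$ of a uniform element of $F(z_v)$.
\end{itemize}
If the set to choose from is empty, use the label $0$.

Let $e$ be a uniform edge, independent of all these choices, with ends $u=u(e)$ and $v=v(e)$. The edge $f_v$ is also uniform in $E$ and independent of $\omega$. So each of the pairs $(z_u,e)$ and $(z_v,f_v)$ is distributed as in the second experiment. By~\eqref{eq:second}, both are good with probability at least $1/2$.

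When both are good, the contexts $z_u$ and $z_v$ have the same prefix $\omega$, and the edges $e$ and $f_v$ have the same right end. As $A$ is acyclic, Lemma~\ref{lem:cycle} gives $a\in F(z_u)$ and $a'\in F(z_v)$ with $\pi_e(a)=\pi_{f_v}(a')$. These two elements are the ones chosen with conditional probability at least $1/(60\Delta)^2$, and then $\lambda$ satisfies $e$. The expected fraction of satisfied edges is thus at least $1/(7200\Delta^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:lc} to $\varphi$ with $s=7200\Delta^2$, and build $D$ from the resulting instance. By Lemma~\ref{lem:complete}, every directed cycle of $D$ has length at least $2R^2>\Delta\ge2$. In particular $D$ is an oriented graph. If $\varphi$ is satisfiable, the same lemma gives $\dic(D)\le2$. Otherwise, by Lemma~\ref{lem:sound}, every acyclic set of $D$ has fewer than $2^{-\Delta}|V(D)|$ vertices.

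Finally, $D$ has $(|E|\cdot2R^2\cdot2^R)^m$ vertices, and it can be built from the instance in time polynomial in this number. We have $|E|\le N^{K\log s}$, and $s$, $R$ and $m$ are bounded by fixed polynomials in $\Delta$. Since $N,\Delta\ge2$, the total time is at most $N^{\Delta^C}$ for an absolute constant $C$.
\end{proof}

\section{Further works}

Our exponent $\gamma$ depends on the constant $K$ of Theorem~\ref{thm:lc}, and we made no attempt to optimise it. It would be interesting to know whether every $\gamma<1$ can be reached. A large gap also remains with the algorithm of~\cite{CGKNT26}, whose authors ask whether $O(n^{1/2-\varepsilon})$ colours can be achieved in polynomial time.

A vertex of $D$ lists $m\ge\Delta$ arbitrary edges of the Label Cover instance. For this reason the reduction runs in polynomial time only when $\Delta$ is bounded, and we leave the following open.

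\begin{question}
Is there a $\gamma>0$ such that it is NP-hard, under polynomial-time reductions, to dicolour $2$-dicolourable digraphs on $n$ vertices with $2^{(\log n)^\gamma}$ colours?
\end{question}

\end{document}
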